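\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\wT{\widetilde{T}}
\def\wB{\widetilde{B}}
\def\oT{\overline{T}}
\def\Leb{\mathcal{L}^d}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}

\title{A short proof of the weak shape theorem\\ for infinite passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
Give the edges of $\ZZ^d$ i.i.d.\ passage times in $[0,+\infty]$, the edges of finite time being supercritical. Cerf and Th\'eret showed that a weak shape theorem holds with no moment condition, and that the time constant is positive exactly when the edges of time zero are subcritical. We give a short proof of their results. We restrict the passage times to a set of positive density on which they are Lipschitz, and we extend them from there to a Lipschitz pseudo-metric on $\RR^d$. The weak shape theorem follows with no integrability estimate and no quantitative bound on the holes of the infinite cluster. The positivity criterion is proved without disjoint occurrence or large deviations from the time constant.

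\section{Introduction}

\subsection{Definitions and main results}

Let $d\geq 2$. We write $|x|$ for the $\ell^1$ norm of $x\in\RR^d$, $e_1,\dots,e_d$ for the canonical basis, $\Leb$ for the Lebesgue measure, and $p_c$ for the critical parameter of bond percolation on $\ZZ^d$. The nearest-neighbour edges carry independent times $t(e)$ with a common law $F$ on $[0,+\infty]$. The time $T(\gamma)$ of a path $\gamma$ is the sum of the times of its edges, and $T(x,y)$ is the infimum of $T(\gamma)$ over the paths joining $x$ to $y$. Our standing assumption is
$$F([0,+\infty[)\,>\,p_c\,.$$
Choose $M\in[0,+\infty[$ with $F([0,M])>p_c$. Almost surely, the edges of time at most $M$ have a unique infinite cluster $\C_M$, and the edges of finite time have a unique infinite cluster $\C_\infty\supset\C_M$. Put $\theta=\PP[0\in\C_\infty]$. For $x\in\ZZ^d$, let $\widetilde x$ and $x^*$ be vertices of $\C_M$ and of $\C_\infty$ nearest to $x$ for $|\cdot|$, selected by any deterministic rule, and set
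$$\wT(x,y)\,=\,T(\widetilde x,\widetilde y)\,,\qquad T^*(x,y)\,=\,T(x^*,y^*)\,.$$
The growing sets that we study are $B_t^v=\{x\in\ZZ^d : T(0,x)\leq t\}$ and
$$B_t^*=\{x\in\ZZ^d : T^*(0,x)\leq t\}+[-\tfrac12,\tfrac12]^d\,,\qquad
\wB_t=\{x\in\ZZ^d : \wT(0,x)\leq t\}+[-\tfrac12,\tfrac12]^d\,.$$

The five theorems below are due to Cerf and Th\'eret \cite{CT}, and we prove all of them. The main one is Theorem \ref{thmB}.

\begin{thm}[Time constant]\label{thmwT}
There is a deterministic function $\mu$ on $\RR^d$, which is either a norm or identically zero, such that $\wT(0,nx)/n\to\mu(x)$ a.s.\ and in $L^1$ for every $x\in\ZZ^d$.
\end{thm}

\begin{thm}[Positivity]\label{thmpos}
The function $\mu$ is a norm if $F(\{0\})<p_c$, and it vanishes if $F(\{0\})\geq p_c$.
\end{thm}

In the first case the limit shape is the unit ball $\B_\mu=\{x\in\RR^d:\mu(x)\leq1\}$.

\begin{thm}[Strong shape theorem]\label{thmwB}
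\leavevmode
\begin{itemize}
\item[(i)] Almost surely, $(\wT(0,x)-\mu(x))/|x|\to0$ as $|x|\to\infty$ in $\ZZ^d$.
\item[(ii)] If $F(\{0\})<p_c$ and $0<\eps<1$, then a.s.\ $(1-\eps)\B_\mu\subset\wB_t/t\subset(1+\eps)\B_\mu$ for all large $t$.
\end{itemize}
\end{thm}

The last two statements concern $T^*$ and $T$, which need not have any moment.

\begin{thm}[Weak convergence to the time constant]\label{thmT}
Let $x\in\ZZ^d\setminus\{0\}$. Then $T^*(0,nx)/n\to\mu(x)$ in probability, and the law of $T(0,nx)/n$ converges weakly on $[0,+\infty]$ to $\theta^2\delta_{\mu(x)}+(1-\theta^2)\delta_{+\infty}$. In particular, every choice of $M$ gives the same $\mu$.
\end{thm}

\begin{thm}[Weak shape theorem]\label{thmB}
Assume that $F(\{0\})<p_c$.
\begin{itemize}
\item[(i)] Almost surely, $\Leb\big((B_t^*/t)\,\triangle\,\B_\mu\big)\to0$ as $t\to\infty$.
\item[(ii)] Almost surely on $\{0\in\C_\infty\}$, for every bounded continuous $f:\RR^d\to\RR$,
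$$\lim_{t\to\infty}\frac1{t^d}\sum_{x\in B_t^v}f(x/t)\,=\,\theta\int_{\B_\mu}f\,d\Leb\,.$$
\end{itemize}
\end{thm}

\subsection{State of the art}

For finite passage times with no moment, the time constant and the limit shape were constructed by Cox and Durrett \cite{CD} in the plane and by Kesten \cite{K86} in every dimension. They replace each vertex by a surrounding shell of fast edges. Garet and Marchand \cite{GM} allowed infinite times, under a moment condition on the finite ones. Mourrat \cite{Mou} treated the related model of a random walk in a possibly infinite potential, by means of shells of good blocks.

Cerf and Th\'eret \cite{CT} replaced the shells by the points $\widetilde x$, and later work such as \cite{GMPT} builds on their construction. They first prove an exponential tail bound for $\wT$. This uses an estimate on the holes of $\C_M$ and a strengthened form of a theorem of Antal and Pisztora, read off from its proof. The tail bound gives a modulus of continuity for $\wT$, and then Theorem \ref{thmwB}. To reach Theorem \ref{thmB}, they apply Theorem \ref{thmwB} both to $F$ and to a truncated law, and they invoke Kesten's bound on the times of self-avoiding paths \cite[Proposition 5.8]{K86}. For the case $F(\{0\})=p_c$ of Theorem \ref{thmpos}, they adapt Kesten's lower large deviation estimate, with its point-to-hyperplane times, its decomposition of paths and its inequality for disjoint occurrence.

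Our proof departs from theirs at three points.

First, we regularize differently. Our auxiliary times $\oT$ obey the deterministic bound $\oT(x,y)\leq K|x-y|$, so integrability and equicontinuity are automatic. They are only required to agree with $T$ on a set of positive density. The construction is modelled on McShane's extension of Lipschitz functions \cite{McS} and on the Lipschitz truncation of Sobolev functions \cite{AF}. We do not know of an earlier use of it for this problem. The shape theorem for a Lipschitz ergodic pseudo-metric is standard (see for example \cite{DG}), and we include its short proof. To return to $T^*$ we count exceptional vertices with the ergodic theorem, as is done in \cite{CD,CT}.

Second, we bound the Laplace transform of $T(0,x)$ by a subcritical connection probability. This is a variant of the sprinkling argument of \cite{ACCFR}. It replaces both Kesten's proposition and the truncated law.

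Third, when $F(\{0\})\geq p_c$ we use a single crossing of an annulus in time zero. We take this idea from Gou\'er\'e and Th\'eret \cite[Section 2]{GT}, who used it for the Boolean model. The finite-size criterion that provides the crossing goes back to Kesten \cite{K82}; see also \cite{Gou}.

\subsection{Useful results}

No result on first passage percolation is assumed. Apart from the uniqueness of the infinite cluster, we use three classical facts on Bernoulli percolation. Below, $D$ is the graph distance along open edges.

\begin{thm}[Bernoulli percolation]\label{thmperc}
For bond percolation on $\ZZ^d$ with parameter $p\neq p_c$, there are constants $A,a,\rho\in\,]0,+\infty[$ such that, for all $x\in\ZZ^d$ and $n\geq1$:
\begin{itemize}
\item[(a)] if $p>p_c$, then $\PP_p[\,0\leftrightarrow x,\ D(0,x)>\rho|x|\,]\leq Ae^{-a|x|}$;
\item[(b)] if $p<p_c$, then $\PP_p[\,0\leftrightarrow x\,]\leq Ae^{-a|x|}$;
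\item[(c)] if $p>p_c$, then $\PP_p[\,\text{the cluster of $0$ is finite and contains some $y$ with $|y|\geq n$}\,]\leq Ae^{-an}$.
\end{itemize}
\end{thm}

Part (a) is Theorem 1.1 of Antal and Pisztora \cite{AP}. Part (b) is the sharpness theorem of Menshikov and of Aizenman and Barsky, see \cite[Theorem 5.4]{Gri}. Part (c) is \cite[Theorems 8.18 and 8.21]{Gri}, and it plays no role in the proofs of Theorems \ref{thmT} and \ref{thmB}.

We also use Kingman's subadditive ergodic theorem \cite{Kin} and the pointwise ergodic theorem for $\ZZ^d$. Call a random set or field \emph{stationary} if it is a measurable function of $(t(e))$ that commutes with the translations of $\ZZ^d$.

\begin{thm}[Ergodic theorem]\label{thmerg}
Let $S\subset\ZZ^d$ be stationary. Almost surely, for every Riemann integrable $f:\RR^d\to\RR$ with compact support,
$$\lim_{t\to\infty}\frac1{t^d}\sum_{x\in S}f(x/t)\,=\,\PP[0\in S]\int f\,d\Leb\,.$$
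\end{thm}

The usual statement \cite[Chapter 6]{Kre} covers the indicator of a box with a corner at the origin. Inclusion--exclusion gives the countably many boxes with rational corners. A general $f$ is then squeezed between step functions built on these boxes.

\subsection{Organization of the proofs}

In Section \ref{secmu} we construct $\oT$ and $\mu$, and we prove Theorem \ref{thmT}. Sections \ref{seclow} and \ref{secweak} complete the proof of Theorem \ref{thmB}, which uses nothing that comes later. Theorems \ref{thmwT} and \ref{thmwB} are recovered in Section \ref{secstrong}, and Theorem \ref{thmpos} in Section \ref{secpos}. Throughout, $o(|x|)$ denotes a finite random quantity whose ratio to $|x|$ tends a.s.\ to $0$ as $|x|\to\infty$.

\section{Time constant}\label{secmu}

\subsection{A Lipschitz version of the passage times}

Apply Theorem \ref{thmperc}(a) to the edges of time at most $M$, and put $L=M\rho$. Call a pair of vertices $(u,v)$ \emph{slow} if $u,v\in\C_M$ and $T(u,v)>L|u-v|$. Since $T\leq MD$ on $\C_M$,
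\begin{equation}\label{eqslow}
\PP[(u,v)\text{ is slow}]\,\leq\,Ae^{-a|u-v|}\,.
\end{equation}
For $K>0$, consider the stationary set
$$\G\,=\,\{u\in\C_M : T(u,v)\leq K|u-v|\text{ for all }v\in\C_M\}\,.$$
By \eqref{eqslow} and the Borel--Cantelli lemma, a.s.\ only finitely many pairs $(0,v)$ are slow, and $T(0,v)$ is finite for each of them. Hence $\PP[0\in\G]$ increases to $\PP[0\in\C_M]>0$ as $K\to\infty$. We fix $K$ such that $\PP[0\in\G]>0$, and we let $r(x)=\inf_{u\in\G}|x-u|$.

\begin{lem}\label{lemr}
Almost surely $\G\neq\emptyset$ and $r(x)=o(|x|)$.
\end{lem}

\begin{proof}
Cover the sphere $\{|y|=1\}$ by finitely many cubes $Q$ of $\ell^1$ diameter $\eps$. By Theorem \ref{thmerg}, all the cubes $tQ$ meet $\G$ once $t$ is large. Taking $t=|x|$ gives $r(x)\leq\eps|x|$ for large $|x|$.
\end{proof}

For $x,y\in\RR^d$, define the price of a step from $x$ to $y$ by
$$w(x,y)\,=\,\begin{cases}T(x,y)&\text{if both $x$ and $y$ are in $\G$},\\ K|x-y|&\text{otherwise}.\end{cases}$$
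Let $\oT(x,y)$ be the infimum of $\sum_{i=1}^n w(x_{i-1},x_i)$ over the finite sequences $x=x_0,\dots,x_n=y$ in $\RR^d$. This construction commutes with all the symmetries of the lattice.

\begin{lem}\label{lemext}
The function $\oT$ is a pseudo-metric on $\RR^d$. It satisfies $\oT(x,y)\leq K|x-y|$ for all $x,y$, and it coincides with $T$ on $\G\times\G$.
\end{lem}

\begin{proof}
Reversing and concatenating sequences gives the first claim. By the definition of $\G$ we always have $w(x,y)\leq K|x-y|$, which gives the second. If an intermediate point $x_i$ is not in $\G$, then
$$w(x_{i-1},x_{i+1})\,\leq\,K|x_{i-1}-x_i|+K|x_i-x_{i+1}|\,=\,w(x_{i-1},x_i)+w(x_i,x_{i+1})\,,$$
so deleting $x_i$ does not increase the total price. We may therefore take all intermediate points in $\G$, which also shows that $\oT(x,y)$ is measurable. When $x,y\in\G$, every step of such a sequence is priced by $T$. By the triangle inequality for $T$, the single step from $x$ to $y$ is then optimal.
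\end{proof}

\subsection{Definition of the time constant}

The next proposition serves as our definition of $\mu$.

\begin{prop}\label{propmu}
There is a deterministic $K$-Lipschitz seminorm $\mu$ on $\RR^d$ such that $\oT(0,x)=\mu(x)+o(|x|)$. It satisfies
\begin{equation}\label{eqnorm}
\mu(e_1)\|x\|_\infty\,\leq\,\mu(x)\,\leq\,\mu(e_1)|x|\,,
\end{equation}
so it is either a norm or identically zero.
\end{prop}

\begin{proof}
The functions $h_t(x)=\oT(0,tx)/t$ are $K$-Lipschitz, and $h_t(sx)=s\,h_{st}(x)$ for $s>0$. For $x\in\ZZ^d\setminus\{0\}$, the variables $\oT(mx,nx)$, $0\leq m<n$, are bounded by $K(n-m)|x|$ and form a stationary subadditive process. Translation by $x$ is ergodic, so by Kingman's theorem $h_n(x)$ converges a.s.\ to the constant $\lim_n\EE[h_n(x)]$. The convergence holds along real $t$, because $|\oT(0,tx)-\oT(0,\lfloor t\rfloor x)|\leq K|x|$. By scaling it extends to all $x\in\QQ^d$.

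A family of $K$-Lipschitz functions that converges on a dense set converges uniformly on compact sets. Thus, a.s., $h_t$ converges locally uniformly to a deterministic function $\mu$, which is $K$-Lipschitz and positively homogeneous. Since $\oT(0,x)=|x|\,h_{|x|}(x/|x|)$, we obtain $\oT(0,x)=\mu(x)+o(|x|)$.

Taking expectations in $\oT(0,nx+ny)\leq\oT(0,nx)+\oT(nx,nx+ny)$ shows that $\mu$ is subadditive on $\ZZ^d$, hence on $\RR^d$ by homogeneity and continuity. It is also invariant under permutations and sign changes of the coordinates. So $\mu$ is a seminorm, and the upper bound in \eqref{eqnorm} holds. Finally, if $x'$ is obtained from $x$ by changing the sign of every coordinate except the $i$-th, then $2|x_i|\mu(e_1)=\mu(x+x')\leq2\mu(x)$.
\end{proof}

\subsection{From $\oT$ to $T$}

For $x\in\ZZ^d$ and $k\geq0$, let
$$W_\infty(x,k)\,=\,\max\{T(u,v) : u,v\in\C_\infty,\ |u-x|\leq k,\ |v-x|\leq k\}\,,$$
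with $\max\emptyset=0$. Define $W_M(x,k)$ in the same way with $\C_M$ in place of $\C_\infty$. The field
$$\xi(x)\,=\,W_\infty(x,r(x))$$
is stationary and a.s.\ finite. We shall need nothing else about it.

\begin{prop}\label{propcomp}
Almost surely, for $x\in\ZZ^d$,
\begin{align}
|T^*(0,x)-\mu(x)|&\,\leq\,\xi(x)+o(|x|)\,,\label{eqstar}\\
|\wT(0,x)-\mu(x)|&\,\leq\,W_M(x,r(x))+o(|x|)\,.\label{eqtilde}
\end{align}
\end{prop}

\begin{proof}
Let $u$ and $v$ be points of $\G$ nearest to $0$ and to $x$ respectively. By Lemma \ref{lemext}, $T(u,v)=\oT(u,v)$, and this differs from $\oT(0,x)$ by at most $Kr(0)+Kr(x)$. Lemma \ref{lemr} and Proposition \ref{propmu} thus give $T(u,v)=\mu(x)+o(|x|)$. As $\G\subset\C_\infty$, we have $|0^*|\leq r(0)$ and $|x^*-x|\leq r(x)$. Therefore
$$|T^*(0,x)-T(u,v)|\,\leq\,T(0^*,u)+T(x^*,v)\,\leq\,\xi(0)+\xi(x)\,,$$
and \eqref{eqstar} follows. As $\G\subset\C_M$, the same argument gives \eqref{eqtilde}.
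\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
The variable $\xi(nx)$ has the law of $\xi(0)$, so $\xi(nx)/n\to0$ in probability, and \eqref{eqstar} gives the first claim. Product measures are mixing, so the probability of the event $\{0\in\C_\infty,\ nx\in\C_\infty\}$ tends to $\theta^2$. On this event $T(0,nx)=T^*(0,nx)$. Off this event $T(0,nx)=+\infty$, unless the cluster of $0$ for the edges of finite time is finite and contains $nx$. The probability of this exception tends to $0$ by dominated convergence.
\end{proof}

\section{Shape theorem}

\subsection{A linear lower bound}\label{seclow}

\begin{prop}\label{proplow}
If $F(\{0\})<p_c$, there is a constant $c>0$ such that $\liminf_{|x|\to\infty}T^*(0,x)/|x|\geq c$ a.s., and $\mu(x)\geq c|x|$ for all $x\in\RR^d$.
\end{prop}

\begin{proof}
As $\lambda\to\infty$, $q=\EE[e^{-\lambda t(e)}]$ tends to $F(\{0\})$. Fix $\lambda>0$ such that $q<p_c$. Given the passage times, open each edge $e$ independently with probability $e^{-\lambda t(e)}$. Unconditionally, the open edges form a Bernoulli percolation of parameter $q$. Conditionally, a self-avoiding path $\gamma$ is open with probability $e^{-\lambda T(\gamma)}$, so two vertices $u$ and $v$ are connected with probability at least $e^{-\lambda T(u,v)}$. By Theorem \ref{thmperc}(b), for some $A',a'>0$,
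$$\EE\big[e^{-\lambda T(u,v)}\big]\,\leq\,\PP_q[u\leftrightarrow v]\,\leq\,A'e^{-a'|u-v|}\,.$$
With $c=a'/(2\lambda)$, Markov's inequality gives $\PP[T(u,v)\leq c|u-v|]\leq A'e^{-a'|u-v|/2}$. So a.s., for every $u$, we have $T(u,v)>c|u-v|$ for all but finitely many $v$. Take $u=0^*$ and $v=x^*$. Since $|x^*-x|\leq r(x)=o(|x|)$, this proves the first claim. The second follows on $\ZZ^d$ from Theorem \ref{thmT}, and then on $\RR^d$ by homogeneity and continuity.
\end{proof}

\subsection{Weak shape theorem}\label{secweak}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Delta_t$ be the set of the vertices $x$ for which exactly one of the inequalities $T^*(0,x)\leq t$ and $\mu(x)\leq t$ holds. We claim that its cardinality satisfies
\begin{equation}\label{eqDelta}
\lim_{t\to\infty}t^{-d}\,\#\Delta_t\,=\,0\quad\text{a.s.}
\end{equation}
By Proposition \ref{proplow}, $\B_\mu$ is compact, and $\Delta_t\subset\{|x|\leq2t/c\}$ for large $t$. If $x\in\Delta_t$, then $t$ lies between $T^*(0,x)$ and $\mu(x)$. So \eqref{eqstar} gives $|\mu(x)-t|\leq\xi(x)+o(t)$, uniformly in $x\in\Delta_t$. Fix an integer $J\geq1$. For large $t$, every $x\in\Delta_t$ thus satisfies $|\mu(x/t)-1|\leq1/J$ or $\xi(x)>J$. Theorem \ref{thmerg}, applied to $\ZZ^d$ and to $\{x:\xi(x)>J\}$, yields
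$$\limsup_{t\to\infty}\frac{\#\Delta_t}{t^d}\,\leq\,\Big[\big(1+\tfrac1J\big)^d-\big(1-\tfrac1J\big)^d\Big]\Leb(\B_\mu)+\Big(\frac4c\Big)^d\,\PP[\xi(0)>J]\quad\text{a.s.}$$
Letting $J\to\infty$ proves \eqref{eqDelta}.

(i) Let $U_t=(t\B_\mu\cap\ZZ^d)+[-\frac12,\frac12]^d$. Then $\Leb(B_t^*\triangle U_t)=\#\Delta_t$. Moreover $(U_t/t)\triangle\B_\mu$ is contained in $\{y:|\mu(y)-1|\leq Kd/t\}$, whose measure tends to $0$. So (i) follows from \eqref{eqDelta}.

(ii) On $\{0\in\C_\infty\}$ we have $B_t^v=\{x\in\C_\infty:T^*(0,x)\leq t\}$, and hence
$$\Big|\sum_{x\in B_t^v}f(x/t)-\sum_{x\in\C_\infty}(f\mathbf 1_{\B_\mu})(x/t)\Big|\,\leq\,\|f\|_\infty\,\#\Delta_t\,.$$
The function $f\mathbf 1_{\B_\mu}$ is Riemann integrable, because $\B_\mu$ is compact and convex. Divide by $t^d$, and apply \eqref{eqDelta} and Theorem \ref{thmerg} with $S=\C_\infty$.
\end{proof}

\subsection{Strong shape theorem}\label{secstrong}

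For the times $\wT$, it remains to bound the term $W_M$ in \eqref{eqtilde}. From now on, $A$ and $a$ are the constants of Theorem \ref{thmperc} for $p=F([0,M])$.

\begin{lem}\label{lemW}
For every $x\in\ZZ^d$ and every integer $k\geq1$, $\PP[W_M(x,k)>6Lk]\leq A(5k)^{2d}e^{-ak}$.
\end{lem}

\begin{proof}
Suppose that $u,v\in\C_M$ are within distance $k$ of $x$ and that $T(u,v)>6Lk$. Being infinite and connected, $\C_M$ contains a vertex $z$ with $|z-x|=2k$. Both $|u-z|$ and $|v-z|$ lie in $[k,3k]$, and one of $T(u,z)$, $T(v,z)$ exceeds $3Lk$. So there is a slow pair of vertices, at distance at least $k$ from each other, within distance $2k$ of $x$. Sum \eqref{eqslow} over the at most $(5k)^{2d}$ such pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwB}]
(i) The bound of Lemma \ref{lemW} is summable over the pairs $(x,k)$ with $|x|\leq k^2$. So a.s.\ $W_M(x,k)\leq6Lk$ for all but finitely many of these pairs. Taking $k=r(x)+\lceil\sqrt{|x|}\rceil=o(|x|)$, we get $W_M(x,r(x))=o(|x|)$, and \eqref{eqtilde} concludes.

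(ii) By Proposition \ref{proplow}, $\mu$ is a norm. So (i) gives an a.s.\ finite $C$ such that $|\wT(0,z)-\mu(y)|\leq\frac\eps2\mu(y)+C$ whenever $z\in\ZZ^d$ and $\|y-z\|_\infty\leq\frac12$. For large $t$, it follows that $\wT(0,z)\leq t$ if $\mu(y)\leq(1-\eps)t$, and that $\wT(0,z)>t$ if $\mu(y)>(1+\eps)t$. These are the two inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwT}]
In view of Proposition \ref{propmu} and Theorem \ref{thmwB}(i), only the convergence in $L^1$ is left. Consider the $m$ vertices $3jme_1$, $1\leq j\leq m$. Each is joined to distance $m$ by edges of time at most $M$ with probability at least $\PP[0\in\C_M]$, and these $m$ events are independent. If none of these vertices is in $\C_M$, then either all the events fail or one of them is realized by a finite cluster. By Theorem \ref{thmperc}(c),
$$\PP\big[\,|\widetilde0|>3m^2\big]\,\leq\,\PP[0\notin\C_M]^m+mAe^{-am}\,.$$
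Let $N$ be the least positive integer such that $N\geq|\widetilde0|$ and $W_M(0,k)\leq6Lk$ for all integers $k\geq N$. The last display and Lemma \ref{lemW} show that $\EE[N]<\infty$. Since $|\widetilde x-x|\leq|\widetilde0-x|$, both $\widetilde0$ and $\widetilde x$ are within distance $2|x|+N$ of the origin. Hence $\wT(0,x)\leq6L(2|x|+N)$ for all $x\in\ZZ^d$, and dominated convergence applies to $\wT(0,nx)/n$.
\end{proof}

\section{Positivity of the time constant}\label{secpos}

\subsection{Crossings of annuli}

Let $\Lambda_n=[-n,n]^d\cap\ZZ^d$ and $\partial\Lambda_n=\{x\in\ZZ^d:\|x\|_\infty=n\}$. For Bernoulli percolation, put $\pi_p(n)=\PP_p[\partial\Lambda_n\leftrightarrow\partial\Lambda_{2dn}]$. This event depends only on the edges inside $\Lambda_{2dn}$.

\begin{lem}\label{lemcross}
There is a constant $\kappa=\kappa(d)$ such that $\pi_p(n)\geq1/\kappa$ for all $p\geq p_c$ and $n\geq1$.
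\end{lem}

\begin{proof}
An open path from $\partial\Lambda_{3n}$ to $\partial\Lambda_{6dn}$ starts in $z+\Lambda_n$ and ends in $z'+\Lambda_n$, for some $z\in n\,\partial\Lambda_3$ and $z'\in n\,\partial\Lambda_{6d}$. The number $\kappa$ of such pairs $(z,z')$ depends only on $d$. Since $\|z-z'\|_\infty\geq(6d-3)n>4dn$, the boxes $z+\Lambda_{2dn}$ and $z'+\Lambda_{2dn}$ are disjoint. The path therefore crosses the annuli of radii $n$ and $2dn$ around $z$ and around $z'$, and these two crossing events are independent. Hence, for every $p$,
$$\kappa\,\pi_p(3n)\,\leq\,\big(\kappa\,\pi_p(n)\big)^2\,.$$
Suppose that $\kappa\pi_p(n)<1$ for some $n$. Then $p<1$, and by continuity $\kappa\pi_q(n)<1$ for some $q>p$. Iterating the inequality gives $\pi_q(3^jn)\to0$ as $j\to\infty$. Thus $\PP_q[0\leftrightarrow\infty]=0$, and $p<q\leq p_c$.
\end{proof}

\subsection{Critical and supercritical cases}

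\begin{proof}[Proof of Theorem \ref{thmpos}]
Proposition \ref{proplow} settles the case $F(\{0\})<p_c$, so assume that $F(\{0\})\geq p_c$. Let $E_n$ be the event that a path of time zero, contained in $\C_M$, joins some $x\in\partial\Lambda_n$ to some $y\in\partial\Lambda_{2dn}$. A path of time zero that is not contained in $\C_M$ lies in a finite cluster of edges of time at most $M$. By Lemma \ref{lemcross} and Theorem \ref{thmperc}(c),
$$\PP[E_n]\,\geq\,1/\kappa-(2n+1)^dAe^{-an}\,.$$
So, with probability at least $1/\kappa$, $E_n$ occurs for infinitely many $n$. On $E_n$ we have $\widetilde x=x$, $\widetilde y=y$ and $T(x,y)=0$, whence $\wT(0,x)=\wT(0,y)$. Along these values of $n$, inequality \eqref{eqnorm} and Theorem \ref{thmwB}(i) give
$$dn\,\mu(e_1)\,\leq\,\mu(e_1)\big(\|y\|_\infty-|x|\big)\,\leq\,\mu(y)-\mu(x)\,=\,o(n)\,.$$
Therefore $\mu(e_1)=0$, and $\mu$ vanishes by \eqref{eqnorm}.
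\end{proof}

\end{document}
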